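\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmAZ}{Theorem AZ}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title[A short proof of a nonlocal-to-local rate]{A short proof of the nonlocal-to-local convergence rate for the quadratic porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amassad and Zhou proved an algebraic rate, in the Wasserstein distance $W_2$, for the convergence of $\partial_t\rho=\dive(\rho\nabla R_\eps*\rho)$ to the quadratic porous medium equation on $\T^d$. We give a short proof of their theorem by a single $H^{-1}$ energy estimate. The nonlocal error is bounded one Fourier mode at a time, using that the density, the kernel and the kernel's Fourier transform are nonnegative. The proof also gives more: the rate $\eps^{1/(d+3)}$, uniformly in time, for a larger class of kernels that includes the Gaussian.
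\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/\Z^d$, let $u_0$ be a bounded probability density on $\T^d$, and put $M=\|u_0\|_\infty$. For a probability density $R$ on $\R^d$, let $R_\eps$ be the periodization of $\eps^{-d}R(\cdot/\eps)$. We compare the solutions of
\begin{align}
\partial_t u&=\tfrac12\Delta(u^2), & u(0)&=u_0, \label{pme}\\
\partial_t\rho&=\dive(\rho\nabla p),\quad p=R_\eps*\rho, & \rho(0)&=u_0. \label{nl}
\end{align}
Solutions are weak solutions in $L^\infty((0,T)\times\T^d)$, taken weakly continuous in time. No bound on $\|\rho\|_\infty$ uniform in $\eps$ is assumed. Equation \eqref{nl} is the basis of a deterministic particle method for \eqref{pme}.

\subsection*{Known results}
This approximation goes back to Oelschl\"ager \cite{Oe} and to Lions and Mas-Gallic \cite{LM}, who proved that $\rho\to u$ as $\eps\to0$. See also \cite{CCP,BE}. The first rate for merely bounded data is due to Amassad and Zhou \cite{AZ}. They call $R$ \emph{admissible} if:
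\begin{enumerate}
\item[(i)] $R\ge0$, $R\in W^{2,\infty}(\R^d)$, and $R$ has a finite second moment;
\item[(ii)] $\int R=1$;
\item[(iii)] for some $c_0,c_1,c_2,k>0$, one has $c_0\le\widehat R(\xi)\le1$ for $|\xi|\le1$ and $c_1|\xi|^{-2k}\le\widehat R(\xi)\le c_2|\xi|^{-k}$ for $|\xi|>1$;
\item[(iv)] the kernel $K$ with $\widehat K=\widehat R^{1/2}$ satisfies $|\nabla K|\le K*h$ for some finite measure $h$;
\item[(v)] for $0<\eta<\eps$, the kernel $L_{\eps,\eta}$ with Fourier transform $\widehat R(\eps\,\cdot)/\widehat R(\eta\,\cdot)$ is integrable, and $\int|x||L_{\eps,\eta}|\le C\eps$.
\end{enumerate}
Their main result \cite[Theorem 1.2]{AZ}, set in dimensions $d=1,2,3$, is the following.

\begin{thmAZ}
If $R$ is admissible and $0<\theta<\frac1{d(4k+2)}$, then
\[
\sup_{t\le T}W_2(u(t),\rho(t))\le C\eps^\theta,
\]
where $C$ depends only on $d,\theta,T,M$ and the bounds on $R$.
\end{thmAZ}

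For $d=1$ and kernels that are convex on each half-line, more is known. The rate $\eps^{1/2}$ is proved in \cite[Theorem 1.4]{AZ}. Carrillo, Elbar, Fronzoni and Skrzeczkowski \cite{CEFS} gave a simple proof of that rate on the line for $R=\frac12e^{-|x|}$, and Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} improved it to $\eps$. Such kernels are not differentiable at the origin, so these results cover no case of Theorem AZ. The quantitative modulated energy estimates of Oelschl\"ager \cite{Oe} and Kim and Park \cite{KP} hold in every dimension, but need a regular limit solution. To my knowledge, the original proof is the only proof of Theorem AZ so far.

\subsection*{What is new}
We prove the following stronger statement by a simpler argument.

\begin{thm}\label{main}
Let $d\ge1$. Let $R$ be a probability density on $\R^d$ such that
\begin{equation}\label{H}
\widehat R\ge0,\qquad m_2:=\int|x|^2R(x)\,dx<\infty,\qquad \nabla^2R\text{ is a finite measure.}
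\tag{H}
\end{equation}
Then for all $0<\eps\le1$ and $t\in[0,T]$,
\[
W_1(u(t),\rho(t))\le C\eps^{\frac2{d+3}},\qquad W_2(u(t),\rho(t))\le C\eps^{\frac1{d+3}},
\]
where $C$ depends only on $d$, $m_2$ and $M$.
\end{thm}

The condition on $\nabla^2R$ serves only to justify the classical a priori bounds. In Section~\ref{sec:adm} we check that admissible kernels satisfy \eqref{H} and that
\[
\frac1{d(4k+2)}<\frac1{2d}\cdot\frac1{d+3}.
\]
So Theorem~\ref{main} contains Theorem AZ, with an exponent more than $2d$ times larger and a constant independent of $T$. It also covers the Gaussian and all positive definite mollifiers in $C_c^\infty$, which (iii) excludes. We do not claim that the exponent is optimal.

The proof in \cite{AZ} differentiates $W_2^2$ in time. It uses displacement convexity and the $BV$ regularity of optimal maps. It also deconvolves $R_\eps$ to a finer scale $\eta\ll\eps$, which requires two inverse inequalities and three commutator estimates based on (iii)--(v) and on Sobolev embeddings. We use none of these. We write \eqref{nl} as
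\begin{equation}\label{split}
\partial_t\rho=\tfrac12\Delta(p^2)+\dive F,\qquad F=(\rho-p)\nabla p,
\end{equation}
and differentiate a mollified $H^{-1}$ norm of $\rho-u$. The new step is Lemma~\ref{flux}, which bounds $\widehat F$ by discarding two terms that have a sign. The tools are Parseval's identity and the Cauchy--Schwarz inequality. Optimal transport enters only at the end, through the dual formula for $W_1$.

\subsection*{Borrowed ideas}
The energy and entropy bounds of Lemma~\ref{apriori} are classical \cite{LM}, and \cite{AZ} starts from them too. The monotonicity of \eqref{pme} in $H^{-1}$ goes back to Brezis \cite{Br}. David, D\k{e}biec and Perthame \cite{DDP} used the $H^{-1}$ norm to obtain a rate in the incompressible limit. Identity \eqref{ims} is an elementary case of the IMS localization formula for nonlocal quadratic forms; compare \cite{LY}.

\section{Notation and the classical bounds}

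In Sections 2--4 we assume \eqref{H}, and $C$ denotes constants depending only on $d,m_2,M$. Integrals are over $\T^d$ unless indicated otherwise. Frequencies $\xi,\zeta$ range over $2\pi\Z^d$. We write $e_\xi(x)=e^{-i\xi\cdot x}$ and $\widehat f(\xi)=\int e_\xi f$.

Since $\widehat R$ is real, $R$ is even. The Fourier coefficients of $R_\eps$ are $r(\xi)=\int_{\R^d}R(x)\cos(\eps\xi\cdot x)\,dx$, so
\begin{equation}\label{symbol}
0\le r(\xi)\le1,\qquad 1-r(\xi)\le\tfrac12m_2\eps^2|\xi|^2.
\end{equation}
For complex $f\in L^2(\T^d)$ put
\[
\|f\|_R^2=\iint R_\eps(x-y)f(x)\overline{f(y)}\,dx\,dy=\sum_\xi r(\xi)|\widehat f(\xi)|^2.
\]
At each time define
\[
E=\|\rho\|_R^2=\int\rho p,\qquad
D=\sum_\xi|\xi|^2r(\xi)|\widehat\rho(\xi)|^2=-\int\rho\Delta p,\qquad
\Lambda=D+\|\nabla u\|_2^2.
\]
Since $r^2\le r$, we have $\|p\|_2^2\le E$ and $\|\nabla p\|_2^2\le D$.

\begin{lem}\label{apriori}
The functions $\rho(t)$ and $u(t)$ are probability densities, and
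\[
u\le M,\qquad E\le M,\qquad\int_0^T\Lambda\,dt\le2\log M.
\]
\end{lem}

\begin{proof}
The density $\rho$ is bounded, and $\nabla^2R_\eps$, hence also $\nabla R_\eps$, is a finite measure on $\T^d$. So for fixed $\eps$ the functions $\nabla p$, $\nabla^2p$ and $\partial_tp=\dive R_\eps*(\rho\nabla p)$ are bounded. Thus \eqref{nl} is a continuity equation with Lipschitz velocity, and is solved by characteristics. If $X_t$ is the flow of $-\nabla p$, then $\rho(t)$ is the push-forward of $u_0$ by $X_t$, and
\[
\rho(t,X_t)=u_0\exp\int_0^t\Delta p(s,X_s)\,ds\quad\text{a.e.}
\]
Taking logarithms and integrating against $u_0$ gives
\[
\int\rho(t)\log\rho(t)+\int_0^tD\,ds=\int u_0\log u_0\le\log M.
\]
The first term is nonnegative by Jensen's inequality, so $\int_0^TD\,dt\le\log M$. Testing \eqref{nl} with $p$ and using that $R_\eps$ is even gives $E'=-2\int\rho|\nabla p|^2\le0$. Hence $E\le\|u_0\|_2^2\le M$.

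If $u_0$ is smooth and positive, then $u$ is a positive classical solution and $u\le M$ by the maximum principle \cite{Va}. Moreover $\frac d{dt}\int u\log u=-\|\nabla u\|_2^2$, so $\int_0^T\|\nabla u\|_2^2\,dt\le\log M$ as above. In general, apply this to the data $e^{s\Delta}u_0$ and let $s\to0$. The solutions converge to $u$ because bounded weak solutions of \eqref{pme} are unique and contract in $L^1$ \cite{Va}. The bounds pass to the limit by lower semicontinuity.
\end{proof}

\section{Two inequalities}

The first inequality says that the flux error $F$ in \eqref{split} is of order $\eps$. It holds for any bounded $\rho\ge0$ and does not use the equation.

\begin{lem}\label{flux}
For every $\xi\in2\pi\Z^d$,
\[
|\widehat F(\xi)|\le\eps\sqrt{m_2D}\,\bigl(\sqrt D+|\xi|\sqrt E\bigr).
\]
\end{lem}

\begin{proof}
Let $f=\rho-p$. By Parseval and Cauchy--Schwarz,
\begin{equation}\label{cs}
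|\widehat F(\xi)|=\Bigl|\int e_\xi f\,\nabla p\Bigr|
\le\sum_\zeta|\widehat{e_\xi f}(\zeta)|\,|\zeta|\,r(\zeta)|\widehat\rho(\zeta)|
\le\|e_\xi f\|_R\sqrt D.
\end{equation}
Put $Q(x)=R_\eps(x)\bigl(1-\cos(\xi\cdot x)\bigr)$. This kernel is even and nonnegative, with integral $1-r(\xi)$. In particular $|\widehat Q(\zeta)|\le1-r(\xi)$ for all $\zeta$. Since $f$ is real,
\begin{equation}\label{ims}
\|e_\xi f\|_R^2=\iint R_\eps(x-y)\cos\bigl(\xi\cdot(x-y)\bigr)f(x)f(y)\,dx\,dy=\|f\|_R^2-\int f\,(Q*f).
\end{equation}
For the first term, $(1-r)^2\le1-r$ and \eqref{symbol} give
\[
\|f\|_R^2=\sum_\zeta(1-r(\zeta))^2\,r(\zeta)|\widehat\rho(\zeta)|^2\le\tfrac12m_2\eps^2D.
\]
In the second term, expand $f=\rho-p$. The integrals $\int\rho\,(Q*\rho)$ and $\int p\,(Q*p)$ are nonnegative because $Q,\rho,p\ge0$. Discarding them leaves
\[
-\int f\,(Q*f)\le2\int\rho\,(Q*p)=2\sum_\zeta\widehat Q(\zeta)\,r(\zeta)|\widehat\rho(\zeta)|^2\le2(1-r(\xi))E\le m_2\eps^2|\xi|^2E.
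\]
Hence $\|e_\xi f\|_R^2\le m_2\eps^2(D+|\xi|^2E)$. Insert this in \eqref{cs}.
\end{proof}

The second inequality is a stable form of the monotonicity $(p-u)(p^2-u^2)\ge0$. It needs no upper bound on $p$.

\begin{lem}\label{mono}
Let $p\ge0$, $0\le u\le M$ and $w\ge-M$ be real numbers, and let $z=p-u$. Then
\[
-w(p^2-u^2)\le M(w-z)^2.
\]
\end{lem}

\begin{proof}
The left side is $-wz(p+u)$, which is nonpositive if $wz\ge0$. If $wz<0$, it equals
\[
-wz^2-2uwz\le Mz^2-2Mwz\le M(w-z)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\delta=\eps^{2/(d+3)}$, so that $\eps\le\delta\le1$. Let $G$ be the periodic heat kernel with $\widehat G(\xi)=e^{-\delta^2|\xi|^2}$, and let $A=G*R_\eps$. Both are periodizations of even probability densities with second moment at most $C\delta^2$. Their Fourier coefficients lie in $[0,1]$, so, as in \eqref{symbol},
\begin{equation}\label{moll}
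(1-\widehat G(\xi))^2+(1-\widehat A(\xi))^2\le C\delta^2|\xi|^2.
\end{equation}
Put $w=A*(\rho-u)$, let $\phi$ be the mean-zero solution of $-\Delta\phi=w$, and set
\[
Y(t)=\int(\rho-u)\phi=\sum_{\xi\ne0}\frac{\widehat A(\xi)}{|\xi|^2}\,|\widehat\rho(\xi)-\widehat u(\xi)|^2.
\]
Then $Y(0)=0$, and $\|\nabla\phi\|_2^2\le Y$ because $\widehat A^2\le\widehat A$.

By \eqref{pme} and \eqref{split},
\[
\partial_t(\rho-u)=\tfrac12\Delta(p^2-u^2)+\dive F.
\]
For fixed $\eps$ the functions $p,u,F$ are bounded, so $\widehat\rho(\xi)-\widehat u(\xi)$ is Lipschitz in time with constant $O(|\xi|^2)$. Since $\widehat A$ has Gaussian decay, $Y$ is Lipschitz and may be differentiated term by term. For a.e.\ $t$ this gives
\begin{equation}\label{Y}
Y'=-\int w\,(p^2-u^2)-2\int\nabla\phi\cdot F.
\end{equation}

\subsection*{The first term}
We have $w\ge-A*u\ge-M$. With $z=p-u$ we also have
\[
w-z=(G*p-p)-(A*u-u).
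\]
By Lemma~\ref{mono}, Parseval and \eqref{moll},
\begin{equation}\label{first}
-\int w\,(p^2-u^2)\le M\|w-z\|_2^2\le C\delta^2\bigl(\|\nabla p\|_2^2+\|\nabla u\|_2^2\bigr)\le C\delta^2\Lambda.
\end{equation}

\subsection*{The second term}
Write $w=G*q$ with $q=p-R_\eps*u$. Then
\[
\|q\|_2\le\sqrt E+\|u\|_2\le2\sqrt M,\qquad\|\nabla q\|_2\le\sqrt D+\|\nabla u\|_2\le2\sqrt\Lambda.
\]
By Parseval, Lemma~\ref{flux}, the bound $E\le M$ and Cauchy--Schwarz,
\begin{align*}
\Bigl|\int\nabla\phi\cdot F\Bigr|
&\le C\eps\sqrt D\sum_{\xi\ne0}\frac{\widehat G(\xi)}{|\xi|}\,|\widehat q(\xi)|\bigl(\sqrt D+|\xi|\bigr)\\
&\le C\eps\sqrt D\,\sqrt S\,\bigl(\sqrt D\,\|q\|_2+\|\nabla q\|_2\bigr)\le C\eps\sqrt S\,\Lambda,
\end{align*}
where $S=\sum_{\xi\ne0}|\xi|^{-2}\widehat G(\xi)^2$. At most $Cn^{d-1}$ frequencies have $\max_j|\xi_j|=2\pi n$, and $n^{d-1}e^{-\delta^2n^2}\le C\delta^{1-d}$. Therefore
\begin{equation}\label{S}
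S\le C\sum_{n\ge1}n^{-2}\,n^{d-1}e^{-\delta^2n^2}\le C\delta^{1-d}.
\end{equation}
Our choice of $\delta$ makes $\eps\delta^{(1-d)/2}=\delta^2$. So the second term of \eqref{Y} is also at most $C\delta^2\Lambda$.

\subsection*{Conclusion}
We have shown that $Y'\le C\delta^2\Lambda$. By Lemma~\ref{apriori},
\begin{equation}\label{final}
\|\nabla\phi(t)\|_2^2\le Y(t)\le C\delta^2\qquad\text{for all }t\in[0,T].
\end{equation}
Let $\psi$ be $1$-Lipschitz on $\T^d$. The moment bound on $A$ gives $\|\psi-A*\psi\|_\infty\le C\delta$. Since $A$ is even, $\int(A*\psi)(\rho-u)=\int\psi w=\int\nabla\psi\cdot\nabla\phi$. Hence
\[
\int\psi\,(\rho-u)\le\|\nabla\phi\|_2+2\|\psi-A*\psi\|_\infty\le C\delta.
\]
By Kantorovich--Rubinstein duality, the supremum of the left side over $\psi$ is $W_1(u,\rho)$. So $W_1(u,\rho)\le C\delta$. Finally, $\T^d$ has diameter $\sqrt d/2$, so
\[
W_2^2(u,\rho)\le\tfrac{\sqrt d}2\,W_1(u,\rho)\le C\eps^{2/(d+3)}.
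\]
This proves Theorem~\ref{main}.\qed

\section{Theorem~\ref{main} contains Theorem AZ}\label{sec:adm}

Let $R$ be admissible. The first two conditions in \eqref{H} are part of the definition. For the third, and to compare exponents, we use a standard fact: a nonnegative tempered function on $\R^d$ with bounded Fourier transform is integrable. To see this, pair it with $e^{-s|x|^2}$, whose Fourier transform has $L^1$ norm independent of $s$, and let $s\downarrow0$.

Since $R$ and $\Delta R$ are bounded, this fact gives $(1+|\xi|^2)\widehat R\in L^1(\R^d)$. So $K\in H^1(\R^d)$, and the lower bound in (iii) forces $2k>d+2$. That is,
\[
d(4k+2)>2d(d+3).
\]
Next, $K*h\in L^2(\R^d)$ is nonnegative by (iv) and has bounded Fourier transform, so it is integrable. By (iv) again $\nabla K\in L^1$, and therefore $\partial_i\partial_jR=\partial_iK*\partial_jK\in L^1$. Thus \eqref{H} holds.

For $\eps\le1$ and $0<\theta<\frac1{d(4k+2)}$, Theorem~\ref{main} now gives
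\[
\sup_{t\le T}W_2(u(t),\rho(t))\le C\eps^{1/(d+3)}\le C\eps^\theta.
\]
For $\eps>1$ the bound is trivial, because $W_2\le\sqrt d/2$. This proves Theorem AZ in every dimension.\qed

\begin{rem}
For $d\ge3$ the sum in \eqref{S} is $O(\delta^{2-d})$. Taking $\delta=\eps^{2/(d+2)}$ in the same proof gives $W_2(u,\rho)\le C\eps^{1/(d+2)}$.
\end{rem}

\begin{rem}
The $L^2$ estimate \cite[Corollary 1.3]{AZ} also follows, with a better exponent. By \eqref{final}, $\|w\|_2^2=\int\nabla\phi\cdot\nabla w\le C\delta\sqrt\Lambda$. By \eqref{first}, $\|w-(p-u)\|_2^2\le C\delta^2\Lambda$. Define $v$ by $\widehat v=\sqrt r\,\widehat\rho$; this is the function $R_\eps^{1/2}\star u^\eps$ of \cite{AZ}. Then $\|v-p\|_2^2=\sum(1-\sqrt r)^2r|\widehat\rho|^2\le C\eps^2D$. Integrating these three bounds in time gives
\[
\|u-v\|_{L^2((0,T)\times\T^d)}\le C(1+T)^{1/4}\,\eps^{1/(d+3)}.
\]
\end{rem}

\end{document}
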